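\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{assumption}[1]{\medskip\noindent\textbf{Assumption #1.} }{\medskip}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{A Short Proof of Regularity for the Semigroup of Jump Diffusions with State-Dependent Intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bally, Goreac and Rabiet bounded the first $q$ derivatives of the semigroup of a jump diffusion whose jump intensity depends on the position. We give a short proof of their theorem. All the derivatives are represented at once by one linear matrix equation with bounded coefficients. A second moment bound and a dilation of space then yield their estimate, with smaller exponents and under weaker integrability assumptions. For an infinite jump measure, an example shows that continuity of the derivatives of order exactly $q$ needs a condition absent from the original statement. We prove this continuity under a mild one.
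\end{abstract}

\section{Introduction}

We study the smoothness of $x\mapsto\cP_tf(x)=\E[f(X_t(x))]$, where $X$ solves, in $\R^d$, the hybrid equation
\begin{equation}\label{SDE}
\begin{aligned}
X_t=x&+\int_0^tb(s,X_s)\,ds+\sum_{l\ge1}\int_0^t\sigma_l(s,X_s)\,dB_s^l\\
&+\int_0^t\int_{E\times[0,2\Gamma]}c(s,z,X_{s-})1_{\{u\le\gamma(s,z,X_{s-})\}}N(ds,dz,du).
\end{aligned}
\end{equation}
In this equation,
\begin{itemize}
\item the $B^l$ are independent Brownian motions,
\item $N$ is a Poisson measure independent of them, with intensity $ds\,\mu(dz)\,du$ for a $\sigma$-finite measure $\mu$ on $E$,
\item the coefficients are measurable and of class $C^q$ in $x$, and the jump intensity $\gamma$ is bounded by $\Gamma$.
\end{itemize}

The central result of Bally, Goreac and Rabiet \cite[Theorem 15]{BGR} is an estimate
\[
\|\cP_tf\|_{q,\infty}\le Q\,\|f\|_{q,\infty},\qquad f\in C_b^q(\R^d),
\]
with an explicit constant $Q$. One cannot get it by differentiating (\ref{SDE}), since the indicator makes $x\mapsto X_t(x)$ discontinuous. Their proof replaces $X$ by a ``real shock'' process with the same law. It bounds the $L^p$ norms of the derivatives of the new flow, by Burkholder's inequalities and an induction on the order. It then bounds the moments of the derivatives of the log-density of the shocks, and combines the two families of bounds.

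The proof below takes none of these steps. It rests on two observations. First, collect $f$ and its derivatives up to order $q$ in one vector $jf$. The chain rule and Leibniz's rule act linearly on this vector, and this leads to
\begin{equation}\label{formula}
j(\cP_tf)(x)=\E\big[M_t(x)\,jf(X_t(x))\big],
\end{equation}
where the matrix $M$ solves a homogeneous linear equation with bounded coefficients, driven by the same noise as $X$. For finite $\mu$ it is enough to check (\ref{formula}) for a diffusion without jumps and for a single shock. The only moment of $M$ that we need is the second.

The resulting bound is exponential in all the derivatives of the coefficients, whereas $Q$ is exponential only in the first derivatives of $b,\sigma,c$. The second observation is that no finer estimate is needed to close this gap. A dilation of space leaves these first derivatives unchanged and makes all the others small.

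The outcome is Theorem \ref{main}, which contains the estimate of \cite{BGR} (Corollary \ref{BGRbound}). One point of the original statement needs correcting. It asserts that $\cP_tf\in C_b^q$, but when $\mu(E)=\infty$ its hypotheses only ensure that the derivatives of order $q-1$ are Lipschitz: in Example \ref{notC2}, those of order $q$ are discontinuous. We therefore prove the estimate with no added hypothesis, reading the top derivatives in the weak sense. We prove their continuity under a condition $H_2(q)$, which holds automatically if $\mu$ is finite or if $c$ has one more integrable derivative.

Several ingredients come from earlier work. The truncation of $\mu$, the decomposition along fictive shocks and the seminorms of $\ln\gamma$ are those of \cite{BGR}. The $L^1$ comparison of solutions is due to Graham \cite{Graham}. For diffusions, formulas like (\ref{formula}) are classical, see \cite{EL} and, for higher orders, \cite{ADM,SK}. The matrix form of Fa\`a di Bruno's formula is also classical \cite[Chapter III]{Comtet}, as is rescaling in a priori estimates. Our weights on the shocks are a variant of likelihood ratio weights \cite{Glynn}. The closest analytic idea is that differentiating a jump generator produces only a bounded perturbation. Fournier \cite{Fournier} uses it for a one-dimensional forward equation, and Kolokoltsov \cite[Chapter 5]{Kolokoltsov} for generators of order at most one. For piecewise deterministic processes, see also \cite{DGM}. Beyond standard stochastic calculus, we quote only the existence of $X$ and the smoothness of Brownian flows with smooth coefficients.

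Section \ref{notation} gives the assumptions and the approximating systems. Section \ref{linear} constructs $M$, and Section \ref{semigroup} proves the main result. Two examples are given in Section \ref{examples}. The two passages to the limit are carried out in Section \ref{proofs}.

\section{Notations}\label{notation}

We fix a horizon $T>0$ and an integer $q\ge1$. The letter $C$ denotes constants that depend only on $d$ and $q$.
\begin{itemize}
\item Vectors, matrices and sequences such as $\sigma=(\sigma_l)$ carry the Euclidean norm $|\cdot|$. Derivatives act on $x$, and $\|\cdot\|_\infty$ is the supremum over $t\le T$ and $x\in\R^d$.
\item The \emph{jet} of $f$ is the column vector $jf=(\partial^\alpha f)_{\alpha\in\mathbb N^d,\,|\alpha|\le q}$, and $\|f\|_{q,\infty}=\sum_{|\alpha|\le q}\|\partial^\alpha f\|_\infty$. We use the same norm, with essential suprema, on the space $W^{q,\infty}$ of functions in $C_b^{q-1}$ whose derivatives of order $q-1$ are Lipschitz.
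\item For a function $g(t,z,x)$ we set
\[
|g|_p=\sup_{t,x}\Big(\int_E|g|^p\gamma\,d\mu\Big)^{1/p},\qquad [g]_p=\sup_{1\le p'\le p}|g|_{p'}.
\]
\end{itemize}
We differentiate under integrals by the following rule.
\begin{itemize}
\item[(D)] If $\nu$ is a finite measure, $F(x,\omega)$ is $C^q$ in $x$, and $\int|jF(x,\cdot)|^2d\nu$ is locally bounded in $x$, then $\int F\,d\nu$ is $C^q$ and its jet is $\int jF\,d\nu$.
\end{itemize}
Indeed, $\int jF\,d\nu$ is continuous by uniform integrability, and Fubini's theorem identifies its entries with the derivatives of $\int F\,d\nu$.

In \cite{BGR}, $\sigma_l=\int\sigma(t,z,x)e_l(z)\mu(dz)$ for an orthonormal basis $(e_l)$ of $L^2(\mu)$. By (D) with $\nu=e_l^2\mu$ and Parseval's identity, our $\|\partial^\alpha\sigma\|_\infty$ is their $\|\partial^\alpha\sigma\|_{(\mu,\infty)}$.

\subsection{Standing Assumptions}

The first assumption gathers the basic hypotheses of \cite{BGR}. Under it, (\ref{SDE}) has a unique solution \cite{Graham}, so that $\cP_t$ is defined.

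\begin{assumption}{$H_0$}
One has $\|\nabla b\|_\infty+\|\nabla\sigma\|_\infty<\infty$. The functions $c$ and $\gamma$ are Lipschitz in $x$, with constants $l_c(z)$ and $l_\gamma(z)$, and
\[
\sup_{t,x}\int_E\big(l_\gamma|c|+l_c\gamma+|c|\gamma\big)d\mu<\infty .
\]
For the equation to make sense, $\int_0^T(|b(t,0)|+|\sigma(t,0)|^2)dt<\infty$.
\end{assumption}

The second holds whenever the constant $Q$ of \cite{BGR} is finite. As it involves $\ln\gamma$, we take $\gamma>0$; zeros are dealt with in Remark \ref{zeros}.

\begin{assumption}{$H_1(q)$}
The following two quantities are finite:
\begin{align*}
a&=\|\nabla b\|_\infty+\|\nabla\sigma\|_\infty^2+|\nabla c|_1+|\nabla c|_{2q}^{2q},\\
\Theta&=1+\sum_{2\le|\alpha|\le q}\big(\|\partial^\alpha b\|_\infty+\|\partial^\alpha\sigma\|_\infty+[\partial^\alpha c]_{2q}\big)+\sum_{1\le|\alpha|\le q}[\partial^\alpha\ln\gamma]_{2q}.
\end{align*}
\end{assumption}

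Fix sets $E_n\uparrow E$ of finite measure. The last assumption is used only for the continuity of the derivatives of order $q$.

\begin{assumption}{$H_2(q)$}
For each $t$ and $|\alpha|=q$, the integrals $\int_{E_n}\gamma\,\partial^\alpha c\,d\mu$ converge locally uniformly in $x$ as $n\to\infty$.
\end{assumption}

If $\mu$ is finite, this holds with $E_n=E$. It also holds if $\gamma|\partial^\alpha c|$ has, locally in $x$, an integrable majorant. Finally, it follows from $H_1(q)$ if $c$ is $C^{q+1}$ and $|\partial^\beta c|_1<\infty$ for $|\beta|=q+1$, because the integrals are then Lipschitz uniformly in $n$.

\subsection{The Approximating Systems}

Let $\chi_n$ be a smooth probability density supported in $\{|x|\le1/n\}$. We write $X^n$ and $\cP_t^n$ for the solution and the semigroup obtained when $N$ is restricted to $z\in E_n$ and $b,\sigma_l$ are replaced by
\[
b^n=b*\chi_n,\qquad \sigma_l^n=1_{\{l\le n\}}\,\sigma_l*\chi_n .
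\]
These operations increase none of the seminorms in $H_1(q)$.

\begin{lemma}\label{convX}
Under $H_0$, if $x_n\to x$, then $X_t^n(x_n)\to X_t(x)$ in probability for every $t\le T$.
\end{lemma}

The proof is in Section \ref{proofX}. For $f\in C_b$ the lemma gives $\cP_t^nf(x_n)\to\cP_tf(x)$ whenever $x_n\to x$. In particular $\cP_tf$ is continuous, which settles the case $q=0$.

\section{A Linear Equation for the Derivatives}\label{linear}

From now on $H_0$ and $H_1(q)$ are in force. For a $C^q$ map $\phi:\R^d\to\R^d$, the chain rule reads
\begin{equation}\label{chain}
j(f\circ\phi)(x)=D[\phi](x)\,jf(\phi(x)),
\end{equation}
where the entries of the square matrix $D[\phi]$ are universal polynomials in the derivatives of $\phi$ of orders $1$ to $q$. Here and below, ``universal'' means depending only on $d$ and $q$.

\subsection{Continuous Diffusion}

Let $\Phi_{s,t}$ be the flow of (\ref{SDE}) without the jump term. Call $(b,\sigma)$ \emph{smooth} if only finitely many $\sigma_l$ are nonzero and $b,\sigma$ have bounded derivatives of every positive order, as is the case for $(b^n,\sigma^n)$. Then $\Phi_{s,t}$ has a version that is smooth in $x$, and its derivatives solve the formally differentiated equations \cite[Sections 3.3 and 4.6]{Kunita}.

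\begin{lemma}\label{diffusion}
For smooth $(b,\sigma)$, the matrix $D_t=D[\Phi_{s,t}](x)$ satisfies $D_s=I$ and
\[
dD_t=D_t\Big(A(t,\Phi_{s,t}(x))\,dt+\sum_l\Sigma_l(t,\Phi_{s,t}(x))\,dB_t^l\Big).
\]
The entries of $\Sigma_l$ are universal linear combinations of the $\partial^\alpha\sigma_l^i$ with $1\le|\alpha|\le q$. Those of $A$ are universal linear combinations of the $\partial^\alpha b^i$ with $1\le|\alpha|\le q$, and of the sums $\sum_l\partial^\alpha\sigma_l^i\,\partial^{\alpha'}\sigma_l^{i'}$ with $1\le|\alpha|,|\alpha'|\le q-1$.
\end{lemma}

\begin{proof}
Put $Z_t(y)=\Phi_{s,t}(y)-\Phi_{s,t}(x)$ and $p_\beta(\zeta)=\zeta^\beta/\beta!$ for $|\beta|\le q$. Write $\delta g(\zeta)=g(t,\Phi_{s,t}(x)+\zeta)-g(t,\Phi_{s,t}(x))$. It\^o's formula gives
\[
dp_\beta(Z_t)=F_\beta(Z_t)\,dt+\sum_lG_{l,\beta}(Z_t)\,dB^l_t,
\]
where
\[
F_\beta=\nabla p_\beta\cdot\delta b+\tfrac12\sum_l\nabla^2p_\beta(\delta\sigma_l,\delta\sigma_l),\qquad G_{l,\beta}=\nabla p_\beta\cdot\delta\sigma_l .
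\]
This identity may be differentiated in $y$. That is true for the coordinates of $Z_t$, and the property passes to products by the product rules of It\^o and Leibniz.

Take jets at $y=x$. By (\ref{chain}), $j(g\circ Z_t)(x)=D_t\,jg(0)$, and $jp_\beta(0)$ is the basis vector of index $\beta$. We obtain column $\beta$ of the stated equation, where $A$ and $\Sigma_l$ have columns $jF_\beta(0)$ and $jG_{l,\beta}(0)$. Since $\delta b$ and $\delta\sigma_l$ vanish at $0$, each of these factors must receive at least one derivative in Leibniz's rule. This gives the form of the entries.
\end{proof}

For general $(b,\sigma)$ we define $A$ and $\Sigma_l$ by the same linear combinations.

\subsection{Jump Mechanism}

Fix $(t,z)$ and view $c,\gamma$ as functions of $x$. Leibniz's rule and (\ref{chain}) give matrices $R,R_0$, depending on $(t,z,x)$, such that
\begin{equation}\label{R}
j\big(\gamma\cdot f\circ(\mathrm{id}+c)\big)(x)=\gamma R\,jf(x+c),\qquad j(\gamma f)(x)=\gamma R_0\,jf(x).
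\end{equation}
The terms in which neither $\gamma$ nor $c$ is differentiated add up to $\gamma I$. Thus the entries of $\gamma(R-I)$ are universal linear combinations of products
\begin{equation}\label{products}
\partial^{\alpha_0}\gamma\ \partial^{\alpha_1}c^{i_1}\cdots\partial^{\alpha_k}c^{i_k},\qquad k\ge0,\quad|\alpha_1|,\dots,|\alpha_k|\ge1,
\end{equation}
whose total order $|\alpha_0|+\dots+|\alpha_k|$ lies between $1$ and $q$. The terms with $k=0$ make up $\gamma(R_0-I)$.

Set $\kappa=\sum_{1\le|\alpha|\le q}(|\partial^\alpha c|+|\partial^\alpha\ln\gamma|)$. Differentiating $\gamma=e^{\ln\gamma}$ gives
\begin{equation}\label{dgamma}
|\partial^\alpha\gamma|\le C\gamma\,(\kappa+\kappa^{|\alpha|}),\qquad1\le|\alpha|\le q.
\end{equation}
Hence $|R-I|+|R_0-I|\le C(\kappa+\kappa^q)$. We define
\begin{equation}\label{H}
H(t,z,u,x)=(R-I)1_{\{u\le\gamma\}}-(R_0-I)1_{\{\gamma<u\le2\gamma\}} .
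\end{equation}
The second term is carried by shocks that do not move $X$. It accounts for the derivatives of the probability of not jumping.

\subsection{The Equation and Its Second Moment}

Let
\[
\lambda=\sum_{1\le|\alpha|\le q}\Big(\|\partial^\alpha b\|_\infty+\|\partial^\alpha\sigma\|_\infty^2+|\partial^\alpha c|_1+|\partial^\alpha c|_{2q}^{2q}+|\partial^\alpha\ln\gamma|_1+|\partial^\alpha\ln\gamma|_{2q}^{2q}\Big).
\]
Since $|H|+|H|^2\le C(\kappa+\kappa^{2q})1_{\{u\le2\gamma\}}$, we have, for all $(t,x)$,
\begin{equation}\label{bounded}
2|A|+\sum_l|\Sigma_l|^2+\iint\big(2|H|+|H|^2\big)\,du\,d\mu\le C\lambda .
\end{equation}
So the following linear equation, with $X=X(x)$ and $M_0=I$, has a unique solution $M=M(x)$:
\begin{equation}\label{M}
dM_t=M_{t-}\Big(A(t,X_t)dt+\sum_l\Sigma_l(t,X_t)dB_t^l+\int H(t,z,u,X_{t-})N(dt,dz,du)\Big).
\end{equation}
By It\^o's formula, the drift of $|M_t|^2$ is at most $|M_t|^2$ times the left side of (\ref{bounded}). Localization and Gronwall's lemma give
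\begin{equation}\label{moment}
\sup_x\E|M_t(x)|^2\le Ce^{C\lambda t}.
\end{equation}
The same construction for the $n$-th approximating system yields $A^n$, $\Sigma_l^n$, $1_{E_n}H$ and $M^n$. They satisfy (\ref{bounded}) and (\ref{moment}) with the same $\lambda$.

\section{Differentiability of the Semigroup}\label{semigroup}

We start with the approximating systems.

\begin{proposition}\label{finite}
For $f\in C_b^q$ we have $\cP_t^nf\in C_b^q$ and
\[
j(\cP_t^nf)(x)=\E\big[M_t^n(x)\,jf(X_t^n(x))\big].
\]
\end{proposition}

\begin{proof}
Consider a random map $Y(x)$ and a random matrix $L(x)$ with $\sup_x\E|L(x)|<\infty$. Call the pair $(Y,L)$ \emph{exact} if, for every $f\in C_b^q$, the function $\E f(Y(\cdot))$ is $C^q$ with jet $\E[L\,jf(Y)]$. If $(Y,L)$ and $(Y',L')$ are independent exact pairs, their composition $(Y'(Y),\,L\,L'(Y))$ is exact: apply the property of the first pair to $\E f(Y'(\cdot))\in C_b^q$.

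\textbf{Step 1} (No shock). For the flow of $(b^n,\sigma^n)$, the pair $(\Phi_{s,t},D[\Phi_{s,t}])$ is exact by (\ref{chain}) and (D). The bound needed in (D) is (\ref{moment}) with $H=0$, by Lemma \ref{diffusion}.

\textbf{Step 2} (One shock). Let $m=2\Gamma\mu(E_n)$, and let $(Z,U)$ have law $m^{-1}\mu(dz)du$ on $E_n\times[0,2\Gamma]$. For a fixed time $s$, set
\[
Y(x)=x+c(s,Z,x)1_{\{U\le\gamma(s,Z,x)\}},\qquad L(x)=I+H(s,Z,U,x).
\]
Then $\E f(Y(x))=f(x)+m^{-1}\int_{E_n}\gamma\,(f(x+c)-f(x))\,d\mu$. By (\ref{R}) and (D), its jet is
\begin{equation}\label{oneshock}
jf(x)+\frac1m\int_{E_n}\gamma\,\big(R\,jf(x+c)-R_0\,jf(x)\big)\,d\mu .
\end{equation}
On the other hand, $(Y,L)$ equals $(x+c,R)$, $(x,2I-R_0)$ and $(x,I)$ for $U$ in intervals of lengths $\gamma$, $\gamma$ and $2\Gamma-2\gamma$ respectively. Adding the three contributions shows that $\E[L\,jf(Y)]$ also equals (\ref{oneshock}). So $(Y,L)$ is exact.

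\textbf{Step 3} (Composition). Condition on the times of the finitely many atoms of $N$ in $[0,t]\times E_n\times[0,2\Gamma]$. Their marks are independent copies of $(Z,U)$. By (\ref{SDE}), (\ref{M}) and Lemma \ref{diffusion}, the pair $(X_t^n,M_t^n)$ is then a composition of independent pairs of the two types above, so it is exact. It remains to average over the times by (D), which applies by (\ref{moment}) and Jensen's inequality.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume $H_0$ and $H_1(q)$, and let $f\in C_b^q(\R^d)$ and $t\le T$.

\textbf{A.} We have $\cP_tf\in W^{q,\infty}$ and, with $C$ depending only on $d$ and $q$,
\begin{equation}\label{estimate}
\|\cP_tf\|_{q,\infty}\le C\,(t\vee1)^q\,\Theta^q\,e^{Cat}\,\|f\|_{q,\infty}.
\end{equation}

\textbf{B.} If $H_2(q)$ also holds, in particular if $\mu$ is finite, then $\cP_tf\in C_b^q(\R^d)$ and (\ref{formula}) holds.
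\end{theorem}

\begin{proof}[Proof of A]
Proposition \ref{finite} and (\ref{moment}) bound $\|\cP_t^nf\|_{q,\infty}$ by $Ce^{C\lambda t}\|f\|_{q,\infty}$. By Lemma \ref{convX}, $\cP_t^nf\to\cP_tf$ pointwise and boundedly. Uniform bounds on derivatives pass to such limits in the sense of distributions, so $\cP_tf\in W^{q,\infty}$ and
\begin{equation}\label{crude}
\|\cP_tf\|_{q,\infty}\le Ce^{C\lambda t}\|f\|_{q,\infty}.
\end{equation}

Now let $\rho=(t\vee1)\Theta\ge1$. The process $\rho X$ solves (\ref{SDE}) with the coefficients
\[
\rho\,b(\cdot/\rho),\qquad\rho\,\sigma(\cdot/\rho),\qquad\rho\,c(\cdot/\rho),\qquad\gamma(\cdot/\rho),
\]
which again satisfy $H_0$ and $H_1(q)$. Denote by $\widehat\cP_t$ and $\widehat\lambda$ the corresponding semigroup and constant. The seminorms in $a$ are unchanged. Each seminorm in $\Theta$ is divided by at least $\rho$, so it becomes at most $1/(t\vee1)$. Therefore $\widehat\lambda t\le C(at+1)$. With $\widehat f=f(\cdot/\rho)$ we have $\cP_tf(x)=\widehat\cP_t\widehat f(\rho x)$, and (\ref{crude}) for $\widehat\cP_t$ gives
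\[
\|\cP_tf\|_{q,\infty}\le\rho^q\|\widehat\cP_t\widehat f\|_{q,\infty}\le C\rho^qe^{Cat}\|\widehat f\|_{q,\infty}\le C\rho^qe^{Cat}\|f\|_{q,\infty}.
\]
\end{proof}

For part B we pass to the limit in the formula itself, using the next lemma. It is proved in Section \ref{proofM}.

\begin{lemma}\label{convM}
Assume also $H_2(q)$. If $x_n\to x$, then $M_t^n(x_n)\to M_t(x)$ weakly in $L^2(\Omega)$.
\end{lemma}

\begin{proof}[Proof of B]
Let $x_n\to x$. By Lemma \ref{convX}, $jf(X_t^n(x_n))\to jf(X_t(x))$ strongly in $L^2(\Omega)$. By Proposition \ref{finite} and Lemma \ref{convM}, $j(\cP_t^nf)(x_n)$ therefore tends to the right side of (\ref{formula}). As this holds for every convergent sequence $(x_n)$, the limit is continuous and $j(\cP_t^nf)$ converges to it locally uniformly.
\end{proof}

\begin{corollary}\label{BGRbound}
Assume $H_0$. Set $h=\sum_{k=1}^q1/k$ and
\begin{align*}
\theta&=1+\sum_{2\le|\alpha|\le q}\big(\|\partial^\alpha b\|_\infty+\|\partial^\alpha\sigma\|_\infty+[\partial^\alpha c]_{4q^2}\big),\\
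a_*&=\|\nabla b\|_\infty+\|\nabla\sigma\|_\infty^2+[\nabla c]_{4q^2}^{4q^2}.
\end{align*}
Then, for $t\le T$ and with $C_T$ depending only on $d,q,T$,
\[
\|\cP_tf\|_{q,\infty}\le C_T\|f\|_{q,\infty}(t\vee1)^q\big(\theta^{qh}e^{CTqh\,a_*}\big)^{2q}\Big(1+\sum_{1\le|\alpha|\le q}[\partial^\alpha\ln\gamma]_{4q}\Big)^q .
\]
\end{corollary}

\begin{proof}
We may assume that the right side is finite. Insert in (\ref{estimate}) the inequalities $\Theta\le\theta\,(1+\sum_\alpha[\partial^\alpha\ln\gamma]_{4q})$ and $a\le2+2a_*$.
\end{proof}

This is the estimate of \cite[Theorem 15]{BGR}, where the last bracket contains a further nonnegative term $\Gamma_{E,q}(\gamma)$. Example \ref{horizon} shows that a constant in this form of the estimate has to depend on $T$.

\begin{remark}\label{zeros}
One may let $\gamma$ vanish, setting $\partial^\alpha\ln\gamma=0$ at its zeros. Indeed, (\ref{R})--(\ref{dgamma}) are needed only for $\mu$-almost every $z$ at each $(t,x)$, so it suffices that $j\gamma=0$ $\mu$-almost everywhere on $\{z:\gamma(t,z,x)=0\}$. This holds for almost every $x$ by Fubini's theorem, since derivatives vanish almost everywhere on a zero set. At those $x$, (\ref{dgamma}) bounds $\int|\partial^\alpha\gamma|^2\gamma^{-1}d\mu$ uniformly, for $1\le|\alpha|\le q$ and with $0/0=0$. Fatou's lemma extends the bound to every $x$, and finiteness of these integrals gives the claim.
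\end{remark}

\section{Two Simple Examples}\label{examples}

In both examples $d=1$, $b=\sigma=0$ and $\gamma=1$, and $J_t$ is a Poisson variable of mean $t$. The first shows that $H_2(q)$ cannot be omitted from part B.

\begin{example}\label{notC2}
Let $q=2$ and let $\mu$ be the counting measure on $E=\{1,2,\dots\}$. Choose $\phi\in C_c^\infty((1,2))$ with $|\phi'|\le1$ and $\phi(y)=\frac12(y-\frac32)^2$ near $\frac32$, and set
\[
c(n,x)=4^{-n}\phi(2^nx).
\]
Then $H_0$ holds with $l_c(n)=2^{-n}$. The functions $c(n,\cdot)$ have disjoint supports, so $[c']_p$ and $[c'']_p$ are finite for every $p$. Thus the hypotheses of \cite[Theorem 15]{BGR} hold and its constant is finite.

Take $f\in C_b^2$ with $f(x)=x$ on $[0,1]$. The map $F_n=\mathrm{id}+c(n,\cdot)$ preserves $[2^{-n},2^{1-n}]$, and on this interval $\cP_tf$ is the expectation of the $J_t$-th iterate of $F_n$. The point $x_n=\frac32\,2^{-n}$ is fixed by $F_n$, with $F_n'(x_n)=F_n''(x_n)=1$. Hence $(\cP_tf)''(x_n)=\E J_t=t$. Points near $2^{-n}$ do not move, so $(\cP_tf)''(2^{-n})=0$. Both sequences tend to $0$, so $\cP_tf\notin C^2$ for $t>0$.
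\end{example}

\begin{example}\label{horizon}
Let $\mu$ be a unit point mass, $c(x)=\varepsilon\sin x$ and $f=\sin$. Then $(\cP_Tf)'(0)=\E(1+\varepsilon)^{J_T}=e^{\varepsilon T}$, while $a_*=\varepsilon^{4q^2}$. Taking $\varepsilon$ small and then $T\to\infty$ shows that $C_T$ in Corollary \ref{BGRbound} cannot be independent of $T$.
\end{example}

\section{Proof of the Convergence Lemmas}\label{proofs}

\subsection{Proof of Lemma \ref{convX}}\label{proofX}

Write $\xi(y)=c(s,z,y)1_{\{u\le\gamma(s,z,y)\}}$, and let $K$ denote constants depending only on the bounds in $H_0$. Integrating first in $u$, we get
\[
\iint|\xi(y)-\xi(y')|\,du\,d\mu\le|y-y'|\int\big(l_\gamma|c(y)|+l_c\gamma(y')\big)d\mu\le K|y-y'|.
\]
The error
\[
\eta_n(s,y)=|b^n-b|(s,y)+|\sigma^n-\sigma|^2(s,y)+\int_{E\setminus E_n}(|c|\gamma)(s,z,y)\,\mu(dz)
\]
tends to $0$ pointwise and is at most $K(1+|y|^2+|\sigma(s,0)|^2)$.

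Let $\Delta=X^n(x_n)-X(x)$ and $\psi(y)=(\varepsilon^2+|y|^2)^{1/2}$, with $0<\varepsilon\le1$. Since $|\nabla\psi|\le1$ and $\nabla^2\psi\le I/\psi$, It\^o's formula shows that the drift of $\psi(\Delta_s)$ is at most
\begin{multline*}
|b^n(s,X_s^n)-b(s,X_s)|+\frac{|\sigma^n(s,X_s^n)-\sigma(s,X_s)|^2}{2\psi(\Delta_s)}\\
+\iint|1_{E_n}\xi(X_s^n)-\xi(X_s)|\,du\,d\mu\ \le\ K\psi(\Delta_s)+\frac{\eta_n(s,X_s)}{\varepsilon}.
\end{multline*}
With $\tau=\inf\{s:|X_s|>r\}$, localization and Gronwall's lemma give
\[
\E|\Delta_{t\wedge\tau}|\le e^{Kt}\Big(\varepsilon+|x_n-x|+\frac1\varepsilon\,\E\int_0^{t\wedge\tau}\eta_n(s,X_s)\,ds\Big).
\]
Let $n\to\infty$, using dominated convergence, and then $\varepsilon\to0$. This gives $\E|\Delta_{t\wedge\tau}|\to0$. Finally, $\mathbb P(\tau\le t)\to0$ as $r\to\infty$.\ \rule{0.5em}{0.5em}

\subsection{Proof of Lemma \ref{convM}}\label{proofM}

Let $W$ stand for the Brownian motions together with the compensated Poisson measure. Then the equation for $M^n=M^n(x_n)$ reads
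\begin{equation}\label{compensated}
M_t^n=I+\int_0^tM_{s-}^n\,\overline A^n(s,X_{s-}^n)\,ds+\int_0^tM_{s-}^n\,V^n(s,X_{s-}^n)\,dW_s .
\end{equation}
Here $\overline A^n=A^n+\int_{E_n}\gamma(R-R_0)\,d\mu$, and $V^n=((\Sigma_l^n)_l,1_{E_n}H)$ has entries in the Hilbert space $\mathcal H=\ell^2\oplus L^2(\mu\otimes du)$. By (\ref{bounded}), both are bounded uniformly in $n$. Define $\overline A$ and $V$ likewise for the original system.

\textbf{Step 1} (The coefficients). We claim that, if $y_n\to y$, then $\overline A^n(s,y_n)\to\overline A(s,y)$ and $V^n(s,y_n)\to V(s,y)$ weakly in $\mathcal H$.

The sequence $V^n(s,y_n)$ is bounded in $\mathcal H$. It converges at each $l$, and at each $(z,u)$ with $u\notin\{\gamma(s,z,y),2\gamma(s,z,y)\}$. Hence it converges weakly.

In $\overline A^n$, the terms $\partial^\alpha b^n$ converge locally uniformly. So do the terms $\int_{E_n}\gamma\,\partial^\alpha c\,d\mu$ with $|\alpha|=q$, by $H_2(q)$, and they are continuous by uniform integrability. Only products (\ref{products}) with $k\ge1$ occur in $\gamma(R-R_0)$. Together with Lemma \ref{diffusion}, this shows that every remaining term involves only derivatives of order at most $q-1$. Such a term converges at each fixed $y$. It is also Lipschitz uniformly in $n$. For the sums over $l$ this follows from the Cauchy--Schwarz inequality. For the products, (\ref{dgamma}) bounds the gradient by $C\gamma(\kappa+\kappa^{q+1})$, whose integral is at most $C\lambda$ since $q+1\le2q$. The claim follows.

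\textbf{Step 2} (The solutions). By (\ref{moment}), any subsequence has a further subsequence along which $(M^n_{s-})$ converges weakly in $L^2(\Omega\times[0,T])$ to a predictable process $Y$. By Step 1 and Lemma \ref{convX}, $\overline A^n(s,X_{s-}^n)\to\overline A(s,X_{s-})$ boundedly and in measure. Similarly, for every square integrable $\mathcal H$-valued process $\varphi$,
\[
\langle V^n(s,X_{s-}^n),\varphi_s\rangle_{\mathcal H}\to\langle V(s,X_{s-}),\varphi_s\rangle_{\mathcal H}
\]
in measure, hence in $L^2(\Omega\times[0,T])$ by domination. It follows that the two integrands in (\ref{compensated}) converge weakly in $L^2$, to $Y\overline A$ and $YV$.

Both integrals are bounded linear maps into $L^2(\Omega)$, so they are weakly continuous. Thus, for every $t$, $M_t^n$ converges weakly to
\[
\widetilde M_t=I+\int_0^tY_s\,\overline A(s,X_{s-})\,ds+\int_0^tY_s\,V(s,X_{s-})\,dW_s .
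\]
By (\ref{moment}) and dominated convergence in $t$, the two weak limits $Y$ and $\widetilde M$ agree almost everywhere. So $\widetilde M$ solves (\ref{M}), and $\widetilde M=M(x)$ by uniqueness. As the limit does not depend on the subsequence, the whole sequence converges.\ \rule{0.5em}{0.5em}

\end{document}
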